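\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Matsusaka bounds in characteristic $p$]{Sharp bounds in Matsusaka's Theorem for surfaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

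\begin{abstract}
Let $D$ be an ample divisor and $B$ a nef divisor on a smooth projective surface in positive characteristic. We bound the integers $m$ for which $mD-B$ is not very ample, and we show that the bound is attained for infinitely many values of the invariants in every characteristic. For $B=0$, $D^2=d$ and sectional genus $g$, the best bound valid in all characteristics is the maximum of $r(2g-(r-1)d)$ over the prime powers $r\ge 1$. This is proved for every $d$ and almost all $g$, and it holds for all $g$ if Andrica's conjecture on gaps between primes is true.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Matsusaka and Koll\'ar (cf. \cite{Mat72}, \cite{KM83}), an ample divisor $D$ on a smooth complex projective $n$-fold $X$ becomes very ample after multiplication by an integer which is bounded in terms of $(D^n)$ and $(K_X\cdot D^{n-1})$. For complex surfaces, explicit bounds were found by Fern\'andez del Busto and by Beltrametti and Sommese (cf. \cite{FdB96}, \cite{BS98}). Tan improved them in \cite[Corollary 1.3]{Tan04}: for any divisor $B$, the divisor $mD-B$ is very ample when
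\begin{equation}\label{tan}
m>2+\frac{((K_X+B)\cdot D+2)^2}{4D^2}-\frac{(K_X+B)^2}{4}.
\end{equation}

In positive characteristic, the vanishing and instability theorems behind these results are false. After a partial result of Ballico (cf. \cite{Bal96}), Di Cerbo and Fanelli obtained in \cite[Theorem 1.2]{DCF15}, for $B$ nef, the bound
\begin{equation}\label{dcf}
m>\frac{2D\cdot(H+B)}{D^2}\big((K_X+2D)\cdot D+1\big).
\end{equation}
Here $H$ ranges from $K_X+4D$ to $2K_X+19D$, according to the type of the surface and to the characteristic. A version for singular surfaces is due to Witaszek (cf. \cite{Wit17}). Di Cerbo and Fanelli expected that $H=K_X+4D$ works on all surfaces, as a consequence of Fujita's conjecture. That conjecture has since been disproved in positive characteristic by Gu, Zhang and Zhang (cf. \cite{GZZ22}).

Here we look for the optimal bound. For an ample divisor $D$ and a nef divisor $B$ on a smooth projective surface $X$, we write throughout
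$$d:=D^2,\qquad 2g-2:=(K_X+D)\cdot D,\qquad b:=D\cdot B.$$

\begin{question}\label{question}
What is the largest integer $m=M_p(d,g,b)$ such that $mD-B$ fails to be very ample for some triple $(X,D,B)$ with invariants $(d,g,b)$ over an algebraically closed field of characteristic $p>0$? What is $M(d,g,b):=\max_pM_p(d,g,b)$?
\end{question}

The case $g=0$ is elementary (cf. Remark \ref{genus0}), so we assume $g\ge1$. We call a positive integer $r$ \emph{admissible} if $r=1$, or if $rd\le 2g$ and either $r$ is a power of $p$ or $(r,d)=(2,1)$. Let us define
$$\Sigma_p=\Sigma_p(d,g,b):=\max_{r\text{ admissible}}\ r\big(2g+b-(r-1)d\big)$$
and
$$\Psi=\Psi(d,g,b):=\begin{cases}\dfrac{(2g+b)^2}{4d}+1&\text{if } b\le 2\sqrt{g^2+d},\\[3mm]
\dfrac{b}{d}\big(g+\sqrt{g^2+d}\,\big)&\text{if } b\ge 2\sqrt{g^2+d}.\end{cases}$$
Our main result is the following upper bound.

\begin{thm}\label{main}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$. Let $D$ be an ample divisor with $g\ge 1$ and let $B$ be a nef divisor. Then $mD-B$ is very ample for every integer
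$$m>\max\{\Sigma_p,\Psi\}.$$
In particular, if $a:=(K_X+2D)\cdot D+2=2g+d$, then $mD-B$ is very ample for
$$m>\Phi:=\begin{cases}(a+b)^2/(4d)&\text{if } b\le a,\\ ab/d&\text{if } b\ge a.\end{cases}$$
\end{thm}

For $H=K_X+4D$, the right hand side of \eqref{dcf} is $2(a-1)(a+b+2d-2)/d$, which is larger than $\Phi$. So the bound expected in \cite{DCF15} is true also for quasi-elliptic surfaces and for surfaces of general type. For $B=0$, $d$ fixed and $g\to\infty$ we have $\Phi\sim g^2/d$, while \eqref{dcf} grows like $8g^2/d$, and like $16g^2/d$ for surfaces of general type. In characteristic zero, the first case of $\Phi$ follows from Tan's bound \eqref{tan}, and so does the first case of $\Psi$ when $K_X+D$ is nef.

Our second result says that the powers of $p$ in Theorem \ref{main} are part of the true answer.

\begin{thm}\label{main2}
For every prime $p$ and all $d,g\ge1$ and $b\ge0$, we have
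$$M_p(d,g,b)\ge\Sigma_p(d,g,b).$$
Equality holds if some admissible $r$ satisfies $\big|\frac{2g+b}{2d}-r\big|<\sqrt r$.
\end{thm}

For example, if $D^2=1$ then $mD$ is very ample for $m>g(g+1)$. For $g\ge3$, the two theorems show that this is optimal in characteristic $p$ if and only if $g$ or $g+1$ is a power of $p$. Letting $p$ vary, we obtain the following answer to the second part of Question \ref{question}.

\begin{corollary}\label{exact}\leavevmode
\begin{enumerate}
\item The formula
\begin{equation}\label{formula}
M(d,g,0)=\max\big\{r(2g-(r-1)d)\ \big|\ r=1\text{ or $r$ is a prime power}\big\}
\end{equation}
holds unless $g/d$ lies strictly between two consecutive primes $p'<p''$ with $\sqrt{p''}-\sqrt{p'}\ge1$. In particular, it holds whenever $g/d\le10^{18}$ and, for each $d$ and $\varepsilon>0$, for all but $O_{d,\varepsilon}(G^{3/5+\varepsilon})$ values of $g\le G$.
\item The ratio $M(d,g,b)/\Phi$ tends to $1$ as $g/d\to\infty$, uniformly in $d$ and $b$.
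\end{enumerate}
\end{corollary}

Andrica's conjecture (cf. \cite{And86}) is precisely the assertion that no such primes $p',p''$ exist. We do not prove \eqref{formula} for all $(d,g)$ unconditionally. Some input on primes is unavoidable here, since that statement implies the existence of prime powers in certain intervals of square-root length. We also do not determine $M_p$ for all triples. It can be larger than $\Sigma_p$, and the term $\Psi$ is attained as well (cf. Remark \ref{last}).

The proof of Theorem \ref{main} follows Reider's method (cf. \cite{Rei88}), applied as in \cite{Tan04} directly to the divisor $mD-B-K_X$, which need not be nef. To make it work in characteristic $p$, we prove in Section 4 a Bogomolov inequality whose error term is at most $(2g-1)^2/d$. This uses the inseparable covers of Ekedahl and Shepherd-Barron (cf. \cite{Eke88}, \cite{SB91}). Where \cite{DCF15} applies bend-and-break on the cover, we use that its sectional genus is non-negative. For other corrected forms of Bogomolov's inequality, see \cite{SB91}, \cite{Hei06}, \cite{Lan04}, \cite{Kos23} and \cite{YZ26}.

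In Section 5 we construct the extremal examples. The main ones are ruled surfaces with a purely inseparable multisection, in the tradition of Tango and Raynaud (cf. \cite{Tng72}, \cite{Ray78}).

\section{Preliminary results}

We fix an algebraically closed field $k$ of characteristic $p>0$. From now on, $X$ is a smooth projective surface over $k$ and $D$ is an ample divisor on it. Projective bundles parametrise quotients. The material of this section is standard.

\subsection{The Hodge index theorem}

For divisors $A$ and $A'$ on $X$, set
$$\langle A,A'\rangle:=(D\cdot A)(D\cdot A')-d\,(A\cdot A'),\qquad \|A\|:=\langle A,A\rangle^{1/2}.$$
By the Hodge index theorem this form is positive semidefinite, so the Cauchy--Schwarz and triangle inequalities hold. Its kernel contains $D$. If $A^2\ge0$ and $D\cdot A\ge0$, for instance if $A$ is nef, then $\|A\|\le D\cdot A$.

\subsection{Scrolls and adjunction}

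Let $X\to\Gamma$ be a $\pp^1$-bundle over a smooth curve, with fibre $F$, and let $H$ be a divisor with $H\cdot F=1$. Since $K_X^2=8(1-g(\Gamma))$, we have
\begin{equation}\label{canonical}
K_X+2H\equiv(2g(\Gamma)-2+H^2)F,\qquad (K_X+H)\cdot H=2g(\Gamma)-2.
\end{equation}
We say that $(X,D)$ is a \emph{scroll} if $X$ is a $\pp^1$-bundle with $D\cdot F=1$. In this case $g(\Gamma)=g$, and a divisor $E$ with $E\cdot F=r$ and $D\cdot E=c$ satisfies
\begin{gather}
E\equiv rD-(rd-c)F,\qquad E^2=-r(rd-2c),\label{class}\\
(K_X+E)\cdot E=r(2g-2)-(r-1)(rd-2c).\label{genus}
\end{gather}

\begin{lemma}\label{negative}
Let $(X,D)$ be a scroll and let $C$ be an integral curve with $C^2<0$ and $r:=C\cdot F\ge2$. Then $r$ is a power of $p$ and $rd-2D\cdot C\le 2g-2$.
\end{lemma}

\begin{proof}
The curve $C$ dominates $\Gamma$, so $p_a(C)\ge g$ and the inequality follows from \eqref{genus}. Let $\Gamma'$ be the smooth curve whose function field is the normal closure of $k(C)/k(\Gamma)$. The pull-back of $C$ to $X\times_\Gamma\Gamma'$ is supported on sections, which are permuted transitively by $\mathrm{Aut}(\Gamma'/\Gamma)$. One of them has negative self-intersection, hence all of them do. A $\pp^1$-bundle over a curve contains at most one negative curve, so there is only one such section. Thus $C\to\Gamma$ is purely inseparable.
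\end{proof}

We also need the following consequence of the cone theorem (cf. \cite{Mae95}).

\begin{lemma}\label{adjunction}
Let $H$ be a nef and big divisor on a smooth projective surface $Y$. Then $(K_Y+H)\cdot H\ge-2$. If $H$ is ample, then either $K_Y+H$ is nef, or $(Y,H)$ is a scroll, or $Y=\pp^2$ and $\deg H\le 2$.
\end{lemma}

\begin{proof}
Contracting a $(-1)$-curve orthogonal to $H$ does not change $(K_Y+H)\cdot H$, so we may assume that there is no such curve. If $K_Y+H$ is nef, there is nothing to prove. Otherwise it is negative on a $K_Y$-negative extremal ray, and this ray is not spanned by a $(-1)$-curve. By \cite[Theorems 1.24 and 1.28]{KM98}, either $Y=\pp^2$ and $\deg H\le2$, or $Y$ is a $\pp^1$-bundle and $H\cdot F<2$. In the first case $(K_Y+H)\cdot H=-2$. In the second case $H\cdot F=1$ because $H$ is big, and we conclude by \eqref{canonical}.
\end{proof}

\begin{rmk}\label{genus0}
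The lemma shows that $g\ge0$. If $g=0$, then $X=\pp^2$ or $(X,D)$ is a scroll over $\pp^1$. In both cases the cone of curves is spanned by curves $C$ for which $D-C$ is linearly equivalent to an effective divisor, so that $B\cdot C\le b$. Hence $mD-B$ is ample for $m>b$, and on these surfaces ample divisors are very ample.
\end{rmk}

\subsection{Frobenius instability}

A rank-two vector bundle $\ee$ on $X$ is \emph{$D$-semistable} if $2P\cdot D\le c_1(\ee)\cdot D$ for every invertible subsheaf $\oo_X(P)\subset\ee$. We set $\Delta(\ee):=c_1^2(\ee)-4c_2(\ee)$ and we denote the absolute Frobenius morphism by $\Fr$.

\begin{thm}\label{frobenius}
If $\Delta(\ee)>0$, then $\Fr^{e*}\ee$ is not $D$-semistable for some $e\ge0$.
\end{thm}

\begin{proof}
See \cite[Theorem 1]{SB91} or \cite[Theorem 3.2]{Lan04}.
\end{proof}

\section{The effective Matsusaka theorem}

In this section we deduce Theorem \ref{main} from a Reider-type statement, Theorem \ref{reider}, whose proof is postponed to the next section. Let $\tau:=g+\sqrt{g^2+d}$ be the positive root of $t(t-2g)=d$. Then $2g<\tau\le2g+d$ and
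\begin{equation}\label{psi}
\Psi=1+\frac1d\max_{0\le t\le\tau}t(2g+b-t).
\end{equation}

We first bound how negative an effective divisor can be. The use of adjunction for this purpose comes from \cite[Section 3]{DCF15}.

\begin{lemma}\label{curves}
Assume that $K_X+D$ is nef. Then $\|E\|\le(\tau-1)\,D\cdot E$ for every effective divisor $E$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $E$ is an integral curve. Set $c:=D\cdot E$. We have $g\ge1$ and $\|K_X+D\|\le2g-2$. Adjunction and the Cauchy--Schwarz inequality give
\begin{align*}
d(c-2)\le d\,(K_X+D+E)\cdot E&=(2g-2)c+c^2-\langle K_X+D,E\rangle-\|E\|^2\\
&\le(c+\|E\|)(2g-2+c-\|E\|).
\end{align*}
If $c=1$, then $t=\|E\|+1$ satisfies $t(t-2g)\le d$, that is $t\le\tau$. If $c\ge2$, then $\|E\|\le 2g-2+c\le gc\le(\tau-1)c$.
\end{proof}

The argument separates finite subschemes of any length, so we prove a more general statement.

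\begin{thm}\label{higher}
Assume that $g\ge1$ and let $B$ be a nef divisor. Let $\ell\ge2$ and $m$ be integers such that
$$m+2-\ell>\max\{\Sigma_p,\Psi\}.$$
Then $H^1(X,\ii_Z(mD-B))=0$ for every finite subscheme $Z\subset X$ of length at most $\ell$. If $(X,D)$ is not a scroll, it is enough to assume $m+2-\ell>\Psi$.
\end{thm}

\begin{proof}
Set $\epsilon:=2$ if $(X,D)$ is a scroll and $\epsilon:=1$ otherwise. By Lemma \ref{adjunction} and \eqref{canonical}, the divisor $N:=K_X+\epsilon D+B$ is nef. Let us define
\begin{gather*}
L:=mD-B-K_X=(m+\epsilon)D-N,\qquad s:=D\cdot N=2g-2+b+(\epsilon-1)d,\\
T:=(m+\epsilon)d,\qquad \lambda:=D\cdot L=T-s,\qquad W:=T-2s.
\end{gather*}
Note that $\|L\|=\|N\|\le s$. By \eqref{psi}, the assumption $m+2-\ell>\Psi$ means that
\begin{equation}\label{hyp}
(m+1-\ell)d>t(2g+b-t)\qquad\text{for all } 0\le t\le\tau.
\end{equation}

\emph{Step 1: the divisor $L$ satisfies the hypotheses of Theorem \ref{reider}.} We claim that
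\begin{equation}\label{W}
W\ge\ell d+1.
\end{equation}
If $\epsilon=1$, this is \eqref{hyp} for $t=2$. If $\epsilon=2$, then $t_0:=\max\{d,2\}$ is of the form $rd$ with $r$ admissible. Since $s\ge d$, we get
$$T-\ell d>d\,\Sigma_p\ge t_0(s+2-t_0)=2s+(t_0-2)(s-t_0)\ge2s,$$
and the claim follows. In particular $W\ge3$ and $\lambda>0$.

Taking $t=g$ in \eqref{hyp}, we find $T\ge g(g+b)+(\epsilon+1)d+1$. Hence $T\ge g^2+3$ and $W\ge(g-2)(g-2+b)$, so that $W\ge4$ if $g\ge4$. Using \eqref{W} again, we obtain
\begin{equation}\label{disc}
\lambda^2-s^2-4\ell d=TW-4\ell d\ge(T-4)W+4\ge(g^2-1)W+4>(2g-1)^2.
\end{equation}
The last inequality follows from $W\ge3$ if $g\le3$, and from $W\ge4$ if $g\ge4$. Since $dL^2=\lambda^2-\|L\|^2\ge\lambda^2-s^2$, we conclude that $d(L^2-4\ell)>(2g-1)^2$.

Suppose that the theorem fails. Then Theorem \ref{reider} gives an effective divisor $E$ such that
$$(L-E)\cdot E\le\ell,\qquad 1\le c:=D\cdot E<\lambda/2.$$

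\emph{Step 2: an upper bound for $T$.} Set $u:=\|E\|/c$. We have
$$\ell d\ge d\,(L-E)\cdot E=(\lambda-c)c-\langle L,E\rangle+\|E\|^2\ge(\lambda-c)c-suc+u^2c^2.$$
This says that $h(c)\ge\lambda$, where $h$ is the convex function
$$h(\xi):=(1-u^2)\xi+su+\frac{\ell d}{\xi}\qquad(\xi>0).$$
On the other hand $h(\lambda/2)<\lambda$, because by \eqref{disc}
$$2\lambda\big(\lambda-h(\lambda/2)\big)=(\lambda u-s)^2+\lambda^2-s^2-4\ell d>0.$$
As $1\le c<\lambda/2$, convexity forces $h(1)\ge\lambda$. Equivalently,
\begin{equation}\label{key}
T-\ell d\le(u+1)(s+1-u).
\end{equation}

\emph{Step 3: $(X,D)$ is not a scroll.} By Lemma \ref{curves}, $t:=u+1$ is at most $\tau$. Now \eqref{key} reads $(m+1-\ell)d\le t(2g+b-t)$, which contradicts \eqref{hyp}.

\emph{Step 4: $(X,D)$ is a scroll.} If $E^2\ge0$, then $u\le1$. Since $s\ge1$, inequality \eqref{key} gives
$$W-\ell d\le(1-u)(1+u-s)\le(1-u)u<1,$$
against \eqref{W}. So $E^2<0$. By \eqref{class}, this means that $r:=E\cdot F\ge1$ and $t:=rd/c>2$. Since $N$ is nef, \eqref{class} also gives $N\cdot E\le rs$. Dividing the inequality $(L-E)\cdot E\le\ell$ by $c$, we therefore obtain
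\begin{equation}\label{scrollineq}
m+2-\frac{\ell}{c}\le\frac rc\,s-r(t-2).
\end{equation}
We distinguish three cases.
\begin{itemize}
\item If $r\le c$, then \eqref{scrollineq} and $s\ge d$ give the contradiction
$$m+2-\ell\le\frac rc\,s-(t-2)=\frac rc(s-d)+2\le 2g+b\le\Sigma_p.$$
\item If $r>c=1$, then $E$ is an integral curve and $r$ is admissible by Lemma \ref{negative}. Now \eqref{scrollineq} gives the contradiction $m+2-\ell\le r(s+2-rd)\le\Sigma_p$.
\item If $r>c\ge2$, choose a component $C$ of $E$ such that $r':=C\cdot F$ and $c':=D\cdot C$ satisfy $r'/c'\ge r/c$. Then $r'\ge2$ and $C^2<0$, so Lemma \ref{negative} gives
$$t\le r'd/c'\le2+(2g-2)/c'\le2g<\tau.$$
We multiply \eqref{scrollineq} by $d$ and use $c\ge2$ and $t>\max\{2,d\}$:
\begin{align*}
(m+2-\ell/2)d\le t(s+4-2t)&=t(2g+b-t)+2d-(t-2)(t-d)\\
&\le t(2g+b-t)+2d.
\end{align*}
Since $m+1-\ell\le m-\ell/2$, this contradicts \eqref{hyp}.\qedhere
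\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement follows from Theorem \ref{higher} with $\ell=2$. For the second one, note that
$$\Phi=\frac1d\max_{0\le t\le a}t(a+b-t).$$
Taking $t=rd$ with $r$ admissible, we see that $\Sigma_p\le\Phi$. The maximum in \eqref{psi} is attained at $t=\min\{\tau,g+b/2\}$, which lies in $[1,a]$. For this value $d+t(2g+b-t)\le t(a+b-t)$, so $\Psi\le\Phi$.
\end{proof}

\section{A Reider-type theorem in positive characteristic}

It remains to prove the result used in Step 1 above. We start by bounding the failure of Bogomolov's inequality in terms of $d$ and $g$ alone. The cover in the next proof and the formula for its canonical class are those of \cite[Theorem 1 and Corollary 5]{SB91}; we include the construction.

\begin{proposition}\label{bogomolov}
Let $\ee$ be a $D$-semistable rank-two vector bundle on $X$ with $\Delta(\ee)>0$. Then
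$$(p-1)\sqrt{d\,\Delta(\ee)}\le2g-2+\frac2p.$$
In particular, $d\,\Delta(\ee)\le(2g-1)^2$.
\end{proposition}

\begin{proof}
By Theorem \ref{frobenius}, there is a least $e\ge1$ such that $\Fr^{e*}\ee$ is not $D$-semistable. Set $q:=p^e$. We have an exact sequence
$$0\to\oo_X(P)\to\Fr^{e*}\ee\to\ii_{Z}(Q)\to0,$$
where $Z$ is finite, $P+Q\sim q\,c_1(\ee)$ and $(P-Q)\cdot D>0$. Since $P\cdot Q\le q^2c_2(\ee)$, we have $(P-Q)^2\ge q^2\Delta(\ee)$. The Hodge index theorem then gives
\begin{equation}\label{PQ}
(P-Q)\cdot D\ge q\sqrt{d\,\Delta(\ee)}.
\end{equation}

Let $\pi\colon\pp(\ee)\to X$ be the projection and let $Y\subset\pp(\ee)$ be the divisor of zeros of the composition
$$\pi^*\oo_X(P)\to\pi^*\Fr^{e*}\ee\to\oo_{\pp(\ee)}(q).$$
In a local frame $u,v$ of $\ee$, it has equation $\alpha u^q+\beta v^q=0$, where $\alpha$ and $\beta$ generate $\ii_Z$. Suppose that $[\alpha:\beta]=[\alpha_1^p:\beta_1^p]$ for some rational functions $\alpha_1,\beta_1$. Then $(\alpha_1,\beta_1)$ determines a saturated invertible subsheaf of $\Fr^{(e-1)*}\ee$. Its Frobenius pull-back is still saturated, hence equal to $\oo_X(P)$, and this contradicts the minimality of $e$. So the equation of $Y$ is irreducible over $k(X)$. As $Z$ is finite, $Y$ is an integral Gorenstein surface of degree $q$ over $X$.

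Over $X\setminus Z$, the surjection $\pi^*\Fr^{e*}\ee|_Y\to\oo_Y(q)$ induces an isomorphism between $\pi^*\oo_X(Q)|_Y$ and $\oo_Y(q)$. By adjunction, $\omega_Y$ is the restriction of $\oo(q-2)\otimes\pi^*\oo_X(K_X+c_1(\ee)-P)$. Therefore, over $X\setminus Z$,
$$\omega_Y^{\otimes q}\simeq\pi^*\oo_X\big(qK_X-(q-1)(P-Q)\big)|_Y.$$
Let $Y'$ be a resolution of the normalisation of $Y$ and let $\rho\colon Y'\to X$ be the induced morphism. We obtain
$$qK_{Y'}\sim\rho^*\big(qK_X-(q-1)(P-Q)\big)-qR+R',$$
where $R\ge0$ comes from the conductor and $R'$ is supported on curves contracted by $\rho$. The divisor $H:=\rho^*D$ is nef and big, with $H^2=qd$ and $H\cdot R'=0$. By Lemma \ref{adjunction},
$$-2\le(K_{Y'}+H)\cdot H\le q(2g-2)-(q-1)(P-Q)\cdot D.$$
Together with \eqref{PQ}, this gives $(q-1)\sqrt{d\,\Delta(\ee)}\le2g-2+2/q$. Since $q\ge p$, we are done.
\end{proof}

Reider's argument now applies to every surface.

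\begin{thm}\label{reider}
Let $\ell\ge0$ and let $L$ be a divisor on $X$ such that $D\cdot L>0$ and $d(L^2-4\ell)>(2g-1)^2$. Assume that $H^1(X,\ii_Z(K_X+L))\neq0$ for some finite subscheme $Z$ of length at most $\ell$. Then there is a non-zero effective divisor $E$ such that
\begin{itemize}
\item $(L-E)\cdot E\le\ell$;
\item $2D\cdot E<D\cdot L$.
\end{itemize}
\end{thm}

\begin{proof}
Take $Z$ minimal with this property, possibly empty. By Serre duality, there is a non-split extension
$$0\to\oo_X\to\ee\to\ii_Z(L)\to0.$$
The double dual $\ee^{\vee\vee}$ is an extension of $\ii_{Z'}(L)$ by $\oo_X$ for some $Z'\subset Z$. It pulls back to the previous extension, so it is non-split. By minimality $Z'=Z$, and $\ee$ is locally free.

We have $\Delta(\ee)\ge L^2-4\ell$, so $\ee$ is not $D$-semistable by Proposition \ref{bogomolov}. Let $\oo_X(P)\subset\ee$ be saturated, with $2D\cdot P>D\cdot L>0$. There is no non-zero map $\oo_X(P)\to\oo_X$, so the composition $\oo_X(P)\to\ii_Z(L)$ is non-zero. It vanishes on an effective divisor $E\sim L-P$, and $2D\cdot E<D\cdot L$. If $E=0$, the composition is an isomorphism and the extension splits; hence $E\ne0$. Finally, $(L-E)\cdot E=P\cdot(L-P)\le c_2(\ee)\le\ell$.
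\end{proof}

\section{Sharpness of the bounds in positive characteristic}

In this section we prove Theorem \ref{main2} and Corollary \ref{exact}. The obstruction to very ampleness is always the same. Let $C\subset X$ be an integral curve and let $x\in C$ be a smooth point. Then $H^1(C,\omega_C(2x))=0$ and $H^1(C,\omega_C)\ne0$, so the sections of $\omega_C(2x)$ do not separate tangent vectors at $x$. Hence \emph{a divisor which restricts to $\omega_C(2x)$ on $C$ is not very ample}.

For an inseparable multisection, the condition on the restriction can be checked numerically.

\begin{lemma}\label{criterion}
Let $\pi\colon X\to\Gamma$ be a $\pp^1$-bundle with fibre $F$ and let $C\subset X$ be an integral curve, purely inseparable of degree $r>1$ over $\Gamma$. Let $S\neq C$ be an integral curve such that
$$S\cdot C=1,\qquad f:=S\cdot F\in\{1,2\},\qquad rS^2>f.$$
Let $\beta\ge0$ be an integer and set $m:=2p_a(C)+r\beta$. Then $S$ is ample, and there is a divisor $D\equiv S$ such that $mD-\beta F$ is not very ample.
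\end{lemma}

\begin{proof}
We have $rS\equiv fC+\gamma F$ with $\gamma f=rS^2-f>0$. Since $S^2$, $S\cdot C$ and $S\cdot F$ are positive, $S$ is ample by Nakai's criterion. The curves $S$ and $C$ meet at a single point $x$, which is smooth on $C$, and $\oo_C(S)=\oo_C(x)$.

Consider the group $G:=\Pic(C)/\pi^*\Pic(\Gamma)$. The map $C\to\Gamma$ is a homeomorphism, and the $r$-th power of a local function on $C$ is a local function on the normal curve $\Gamma$. So $G$ is killed by $r$. Modulo $\pi^*\Pic(\Gamma)$, a divisor on $X$ is determined by its degree on $F$. Hence $C$ is divisible by $r$ and $K_X$ equals $-(2/f)S$ modulo $\pi^*\Pic(\Gamma)$. By adjunction, $\omega_C(2x)$ has class $(2-2/f)x$ in $G$. Taking degrees, we find $m\equiv2-2/f \pmod r$. Therefore
$$\omega_C(2x)\simeq\oo_C(mS-\pi^*\mathfrak b)$$
for a divisor $\mathfrak b$ on $\Gamma$, necessarily of degree $\beta$.

We may assume $m>0$. As $\Pic^0(\Gamma)$ is divisible, there is a divisor $\eta$ of degree zero with $m\pi^*\eta\sim\beta F-\pi^*\mathfrak b$. For $D:=S+\pi^*\eta$, the divisor $mD-\beta F$ restricts to $\omega_C(2x)$.
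\end{proof}

The base curves of our scrolls are given by the next lemma.

\begin{lemma}\label{base}
Let $r>1$ be a power of $p$ and let $d,g\ge1$ with $rd\le2g$. Then there exist a smooth projective curve $\Gamma$ of genus $g$, distinct points $v_0,v_1,v_\infty\in\Gamma$, a rational function $z$ and a positive integer $n$ prime to $p$ such that
$$\ddiv(z)=n(v_0-v_\infty),\qquad\ord_{v_1}(z-1)\ge rd.$$
\end{lemma}

\begin{proof}
If $p\nmid2g+1$, set $n:=2g+1$ and let $\Gamma$ be the smooth model of $w^n=z(z-1)$. This is a tame cyclic cover of the $z$-line, totally ramified over $0,1,\infty$ and unramified elsewhere. It has genus $g$, and the three ramification points are as required.

If $p\mid2g+1$, then $p$ is odd and $n:=2g$ is prime to $p$; in particular $rd\le n-1$. Set $h(w):=w^{n-1}(w-\gamma)$ for a general $\gamma\in k$, and let $\Gamma$ be the smooth model of
$$(z-1)^2=z\,h(w).$$
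This is a double cover of the $w$-line with discriminant $h(h+4)$. The critical values of $h$ are $0$ and $-(n-1)^{n-1}(\gamma/n)^n$, so $h+4$ has $n$ simple roots. Together with $0$ and $\gamma$, they give $2g+2$ branch points, and $\Gamma$ has genus $g$. The equation $z+z^{-1}=h+2$ shows that $\ddiv(z)=n(v_0-v_\infty)$, where $v_0$ and $v_\infty$ are the two points over $w=\infty$. At the point $v_1$ over $w=0$ we have $\ord_{v_1}(w)=2$, so $\ord_{v_1}(z-1)=n-1$.
\end{proof}

\begin{construction}\label{constr}
In the setting of Lemma \ref{base}, choose integers $i$ and $j>0$ with $jn=1+ri$, and set $\varphi:=z^j$. Then
$$\ddiv(\varphi)=(1+ri)(v_0-v_\infty),\qquad\ord_{v_1}(\varphi-1)\ge rd.$$
Let $t_0,t_1,t_\infty$ be local parameters at the three points. We glue a $\pp^1$-bundle $X\to\Gamma$ by taking as fibre coordinate a variable $y$ away from these points, and
$$y_0:=t_0^{-i}y,\qquad y_1:=t_1^{-d}(y-1),\qquad y_\infty:=t_\infty^{i}y$$
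near $v_0$, $v_1$ and $v_\infty$ respectively.

Let $S$ be the section $y=\infty$; it is the section at infinity in each chart. The function $1/y$ defines a rational section of its conormal bundle, with divisor $-iv_0-dv_1+iv_\infty$. Hence $S^2=d$.

Let $C$ be the closure of the curve $y^r=\varphi$. As $\varphi$ is not a $p$-th power, $C$ is integral and purely inseparable of degree $r$ over $\Gamma$. Since $(y-1)^r=y^r-1$, its equations in the three special charts are
$$y_0^r=t_0^{-ri}\varphi,\qquad y_1^r=t_1^{-rd}(\varphi-1),\qquad y_\infty^{-r}=t_\infty^{-ri}\varphi^{-1}.$$
The right hand sides are regular at the respective points, and the last one has a simple zero. So $C$ meets $S$ only over $v_\infty$, and $S\cdot C=1$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $r$ be an admissible integer which computes $\Sigma_p$, and set $m:=r(2g+b-(r-1)d)$. If $d=1$ we may assume $r\ge2$, because $2(2g+b-1)\ge2g+b$. We construct a scroll $(X,D)$ with invariants $(d,g)$ on which $mD-bF$ is not very ample.
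\begin{itemize}
\item Suppose that $r>1$ is a power of $p$. We take $X$, $S$ and $C$ from Construction \ref{constr} and apply Lemma \ref{criterion} with $\beta=b$. By \eqref{genus}, $2p_a(C)+rb=m$, as required.
\item Suppose that $r=1$ and $d\ge2$. Let $\Gamma$ be any curve of genus $g$ and let $x\in\Gamma$. Choose a line bundle $\lb$ of degree one with $\lb^{\otimes m}\simeq\omega_\Gamma((b+2)x)$, and a line bundle $\lb'$ of degree $d-1$. The tautological divisor $D$ on $\pp(\lb\oplus\lb')$ is ample with $D^2=d$. On the section given by the quotient $\lb$, the divisor $mD-\pi^*(bx)$ restricts to $\omega_\Gamma(2x)$.
\item Suppose that $(r,d)=(2,1)$ and $p\ne2$. Let $\nu\colon C\to\Gamma$ be a connected \'etale double cover of a curve of genus $g$, and let $x\in C$ and $v\in\Gamma$. Choose $\lb$ of degree one on $C$ with $\lb^{\otimes m}\simeq\omega_C(2x+b\,\nu^*v)$. Then $C$ embeds in $\pp(\nu_*\lb)$, the tautological divisor $D$ restricts to $\lb$, and $D^2=\deg\nu_*\lb=1$. Since $2D\equiv C+F$, the divisor $D$ is ample by Nakai's criterion. Finally, $mD-\pi^*(bv)$ restricts to $\omega_C(2x)$.
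\end{itemize}
This proves that $M_p\ge\Sigma_p$.

Now set $\xi:=(2g+b)/(2d)$, so that $\Psi\le d\xi^2+1$ by \eqref{psi}. If $r$ is admissible and $|\xi-r|<\sqrt r$, then
\begin{equation}\label{window}
\Sigma_p\ge r(2g+b-(r-1)d)=d\xi^2+d\big(r-(\xi-r)^2\big)>\Psi-1.
\end{equation}
So every integer larger than $\Sigma_p$ is larger than $\Psi$, and $M_p\le\Sigma_p$ by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
(1) Let $b=0$ and $\xi=g/d$. The right hand side of \eqref{formula} equals $\max_p\Sigma_p$, because an integer $r>1$ with $rd>2g$ gives a smaller value than $r=1$. By Theorems \ref{main} and \ref{main2} and by \eqref{window}, it is enough to find an integer $r$, admissible for some $p$, with $|\xi-r|<\sqrt r$.

If $\xi<2$, we take $r=1$. If $\xi\ge2$, every prime $r$ with $|\xi-r|<\sqrt r$ is admissible for $p=r$: indeed $r\le2\xi$ is clear for $r\le4$, and follows from $\xi>r-\sqrt r$ otherwise. If there is no such prime, then $\xi$ lies strictly between consecutive primes $p'<p''$ with $p''-p'\ge\sqrt{p'}+\sqrt{p''}$, that is $\sqrt{p''}-\sqrt{p'}\ge1$.

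The tables of prime gaps in \cite{OHP14} show that there is no such pair with $p'\le10^{18}$. Moreover, Heath-Brown proved in \cite[Theorem 1]{HB21} that the gaps with $p'\le x$ and $p''-p'\ge\sqrt{p'}$ have total length $O_\varepsilon(x^{3/5+\varepsilon})$. This gives the last assertion.

(2) We have $\Phi=\theta(a+b-\theta d)$, where $\theta:=\min\{a,(a+b)/2\}/d\ge g/d$. Let $r$ be the largest prime with $r\le\theta-1$. Then $rd\le a-d=2g$, so $r$ is admissible for $p=r$, and
$$\Phi\ge M(d,g,b)\ge r(a+b-rd)\ge\frac r\theta\,\Phi.$$
By the prime number theorem, $r/\theta\to1$ as $\theta\to\infty$.
\end{proof}

We finish with examples which are not scrolls. They are quotients of a variant of Construction \ref{constr}.

\begin{proposition}\label{conic}
Let $p$ be odd and let $r>1$ be a power of $p$. Let $g>r$ and $b\ge0$ be even integers with $p\nmid g+1$. Then
$$M_p(4,g,b)\ge r(g-r+b/2)+1.$$
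\end{proposition}

\begin{proof}
Set $n:=g+1$ and let $\Gamma'$ be the smooth model of $w^n=z-z^{-1}$. It is totally ramified over $z=0,\infty,\pm1$, at points $v_0,v_\infty,v_\pm$, and it has genus $g$. The function $w$ has simple poles at $v_0,v_\infty$ and simple zeros at $v_\pm$. Choose $j>0$ odd with $jn=1+ri$, so that $i$ is even, and set $\varphi:=z^j$. Let $X'\to\Gamma'$ be the $\pp^1$-bundle with fibre coordinate $y$ away from the four points, and with fibre coordinates
$$y_0:=w^iy,\qquad y_\infty:=w^{-i}y,\qquad y_\pm:=\frac{y\mp1}{w(y\pm1)}$$
near them. The involution $\iota(z,w,y):=(z^{-1},-w,y^{-1})$ exchanges $y_0$ with $1/y_\infty$ and fixes $y_\pm$, so it acts on $X'$. Its only fixed points on $\Gamma'$ are $v_\pm$, and there it acts trivially on the fibre coordinate. Hence $X:=X'/\iota$ is a $\pp^1$-bundle over $\Gamma:=\Gamma'/\iota$, and $X'\to X$ is ramified only along two fibres.

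Consider the sections $S_0=\{y=0\}$ and $S_\infty=\{y=\infty\}$, and the curve $C'=\{y^r=\varphi\}$. The invariant divisors $S_0+S_\infty$ and $C'$ are the pull-backs of integral curves $S$ and $C$ on $X$. We have $S\cdot F=2$, and $C$ is purely inseparable of degree $r$ over $\Gamma$.

The two sections meet only over $v_\pm$, where their equations are $1/y_\pm=-w$ and $1/y_\pm=w$. So $S_0\cdot S_\infty=2$. Near these points $S$ has equation $y_\pm^{-2}=w^2$, where $w^2$ is a local parameter on $\Gamma$. Thus $S$ is smooth, hence isomorphic to $\Gamma'$ and of genus $g$. The class $S_0-S_\infty$ is anti-invariant and numerically a multiple of the fibre, so it is numerically trivial. It follows that $2S^2=4S_0\cdot S_\infty$, that is $S^2=4$.

Near $v_\pm$, the curve $C'$ has equation $y_\pm^r=w^{-r}(\varphi\mp1)/(\varphi\pm1)$. The right hand side is regular because $n>r$, so $C'$ misses both sections there. As in Construction \ref{constr}, we get $C'\cdot S_0=C'\cdot S_\infty=1$, and so $S\cdot C=1$.

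These numbers give $K_X+S\equiv(g-1)F$ and $2C\equiv rS-(2r-1)F$. Hence $K_X\cdot C=(g-1)r-1$ and $C^2=r-r^2$, so that $2p_a(C)=r(g-r)+1$. We conclude by Lemma \ref{criterion} with $\beta=b/2$.
\end{proof}

\begin{rmk}\label{last}
Proposition \ref{conic} has three consequences.
\begin{enumerate}
\item The term $\Psi$ in Theorem \ref{main} is attained. Indeed, $M_p(4,2r,0)\ge r^2+1=\Psi(4,2r,0)$, while $\Sigma_p(4,2r,0)\le\max\{4r,\frac89r^2+\frac43r\}$. So $M_p(4,2r,0)=\Psi>\Sigma_p$ for every power $r\ge13$ of an odd prime $p$.
\item If \eqref{formula} holds for $(d,g)=(4,2p)$ with $p$ an odd prime, then $4r'(p+1-r')\ge p^2+1$ for some prime power $r'\ge1$. This means that $|r'-(p+1)/2|\le\sqrt{p/2}$. To our knowledge, the existence of such an $r'$ for every $p$ is open.
\item For large $b$, the scrolls $\Sigma_p$ no longer compute $M(d,g,b)$ in general. Taking $p=r=11$ gives $M(4,12,b)\ge12+11b/2$ for $b$ even, whereas $\max_p\Sigma_p(4,12,b)=5b+40$ for $b$ large.
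\end{enumerate}
\end{rmk}

\end{document}
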